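\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Shortest picture hangings with few nails removed or few nails left}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A solution to the \emph{$k$-out-of-$n$ picture-hanging puzzle} is a word in the free group on $n$ generators which becomes trivial precisely when at least $k$ generators are deleted. Let $H(n,k)$ be the length of a shortest solution. Its order of magnitude has been known for $k=1$, $k=n-1$ and $k=n$.

We prove that $H(n,k)\le k^{O(1)}n^2$ for $k\ge2$, which gives $H(n,k)=\Theta(n^2)$ for every fixed $k$. At the other end of the range we show that $H(n,n-2)=\Theta(n\log\log n)$ and $H(n,n-3)=\Theta(n(\log n)^{1/3})$. The lower bounds come from a Ramsey-type result for words in which every letter occurs few times. More generally, for every fixed $r\ge4$, we prove that $H(n,n-r+1)$ is $\Omega(n(\log n)^{1/3})$ and $O(n(\log n)^{1-2^{-r}})$.
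\end{abstract}

\section{Introduction}

\subsection{Background}
Let $X$ be a set of $n$ \emph{letters} and let $F(X)$ be the free group on $X$. For a word $w$ in these letters and their inverses, and for $S\subseteq X$, let $w_S\in F(S)$ be obtained by deleting all letters outside $S$. We say that $w$ \emph{hangs} on $S$ if $w_S\ne1$, and that it \emph{falls} on $S$ otherwise. A word which hangs on $S$ also hangs on every superset of $S$. The terminology comes from a puzzle of Spivak \cite{Sp}: the letters are nails in a wall, and $w$ records how the wire of a picture winds around them. For example, the commutator $[x,y]=xyx^{-1}y^{-1}$ hangs on two nails, but falls when either one is removed.

We call $w$ a \emph{threshold-$r$ word} if it hangs exactly on the sets of size at least $r$. Such a word solves the \emph{$k$-out-of-$n$ puzzle} with $k=n-r+1$, as the picture falls exactly when at least $k$ nails are removed. We denote the least length of such a word by
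\[
H(n,k)=T(n,r),\qquad k+r=n+1,
\]
and use whichever parameter is small.

Three cases are well understood. The words $x_1\cdots x_n$ and $x_1\cdots x_nx_1^{-1}\cdots x_n^{-1}$ are optimal for $r=1$ and $r=2$, respectively. For $k=1$, Taylor (see \cite{DDMMRP}) split the letters into two halves and took the commutator of solutions for the halves. In the resulting word every letter occurs fewer than $2n$ times. Gartside and Greenwood \cite{GG} proved a matching lower bound, so $H(n,1)=\Theta(n^2)$.

The general puzzle was studied by Demaine, Demaine, Minsky, Mitchell, Rivest, and P\v{a}tra\c{s}cu \cite{DDMMRP}, who found solutions of polynomial length. W\"astlund \cite{Wa} lowered the exponent considerably.

\begin{theorem}[W\"astlund \cite{Wa}]\label{wast}
Uniformly in $1\le k\le n$, we have $H(n,k)=O(n^{7.004})$.
\end{theorem}

Recently, Verhoeff \cite{Ve} took up the cases of small $k$ and small $n-k$. He proved that $H(n,2)=O(n^{\log_26})$ and, for $n\ge4$ a power of two, that $T(n,3)\le 6n\log_2(n/2)$. We note that a divide-and-conquer recursion from \cite{Wa}, if evaluated for fixed $k$, gives $H(n,k)=O(n^2(\log n)^{k-1})$. To our knowledge, the order of magnitude has remained open in all cases but the three above, and no superlinear lower bound has been known for any fixed $r$.

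\subsection{Topics and organization}
Our first goal is to determine the order of $H(n,k)$ for every fixed $k$. In Section~\ref{removed} we show that
\[
n(n-k+1)\le H(n,k)\le k^{O(1)}n^2\qquad(2\le k\le n).
\]

Our second goal, pursued in Section~\ref{left}, concerns fixed $r$. There we prove that
\[
T(n,3)=\Theta(n\log\log n)\qquad\text{and}\qquad T(n,4)=\Theta\bigl(n(\log n)^{1/3}\bigr).
\]
The second lower bound holds for all $r\ge4$. We also show that $T(n,r)=o(n\log n)$ for every fixed $r$. In this respect words are more efficient than monotone Boolean formulas, which need size $\Omega(n\log n)$ for every fixed threshold $r\ge2$ (Hansel \cite{Ha}).

Section~\ref{left} owes much to the work of Spencer \cite{Spe} and of Gir\~ao, Michel, and Tamitegama \cite{GMT} on small families of permutations inducing many orders on every small subset. For quadruples, the latter authors found the growth rate $\sqrt{\log n}$. The exponent drops to $1/3$ in our setting because a word need not be a concatenation of permutations. We indicate below which steps are adapted from these papers.

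All logarithms are to base $2$.

\subsection{Combining words}
Words need not be reduced. The \emph{load} $\lambda(w)$ is the largest number of occurrences of a single letter, counting both $x$ and $x^{-1}$. Thus, $w$ has length at most $n\lambda(w)$. A word is \emph{balanced} if it falls on every one-element set, that is, if it lies in the commutator subgroup.

Words on disjoint alphabets are easy to combine, since nontrivial elements of distinct free factors generate a free group freely. Namely, if $u_1,\dots,u_m$ use pairwise disjoint sets of letters and $v$ is a word in $z_1,\dots,z_m$, then $v(u_1,\dots,u_m)$ hangs on $S$ if and only if $v$ hangs on $\{z_i: u_i\text{ hangs on }S\}$. Its load is at most $\lambda(v)\max_i\lambda(u_i)$. We refer to this as \emph{substitution}.

For overlapping alphabets we use a variant of W\"astlund's padding \cite{Wa}. We pad with the product of all letters, which survives on every nonempty set.

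\begin{lemma}\label{gates}
Let $u_1,\dots,u_m$ be balanced words on $X$ and let $\Lambda=\sum_i\lambda(u_i)$.
\begin{enumerate}
\item[(a)] Some balanced word of load at most $10\Lambda$ hangs exactly on the sets on which at least one $u_i$ hangs.
\item[(b)] If $m=2$, then some balanced word of load at most $10\Lambda$ hangs exactly on the sets on which both $u_1$ and $u_2$ hang.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be the product of all letters of $X$ in a fixed order. Suppose that balanced words $v_1,\dots,v_t$ hang on $S$ and that $|e_i|>\lambda(v_i)+\lambda(v_{i+1})$ for all $i<t$. We claim that $(v_1p^{e_1}v_2\cdots p^{e_{t-1}}v_t)_S$ is not a power of $y=p_S$.

Replacing the first letter of $y$ by $y$ itself turns $S$ into another basis of $F(S)$. In this basis $(v_i)_S$ contains $y^{\pm1}$ at most $\lambda(v_i)$ times. It is not a power of $y$, being a nontrivial element of the commutator subgroup. So its reduced form is $y^{\alpha_i}v_i'y^{\beta_i}$, where $|\alpha_i|,|\beta_i|\le\lambda(v_i)$ and $v_i'$ is nonempty and neither begins nor ends with $y^{\pm1}$. Since $\beta_i+e_i+\alpha_{i+1}\ne0$, nothing in the words $v_i'$ cancels, and the claim follows.

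Now, for (a) and (b) take, respectively,
\[
\Bigl(\prod_{i=1}^m p^{2\lambda(u_i)}u_i\,p^{2\lambda(u_i)}\Bigr)p^{-4\Lambda}
\qquad\text{and}\qquad
[u_1,\,p^{2\Lambda}u_2\,p^{-2\Lambda}].
\]
These words clearly fall when they should, and they hang otherwise by the claim.
\end{proof}

We call these two words the \emph{disjunction} and the \emph{conjunction} of the $u_i$.

\begin{corollary}\label{orders}
Given $m$ linear orders of $X$ and $2\le t\le m$, there is a word of load $O_m(1)$ which hangs on $S$ if and only if these orders induce at least $t$ different orders on $S$.
\end{corollary}

\begin{proof}
Let $p_\sigma$ be the product of all letters in the order $\sigma$. The word $p_\sigma p_\tau^{-1}$ is balanced, and it hangs on $S$ exactly when $\sigma$ and $\tau$ differ on $S$. For every $t$ of the orders take the conjunction over all their pairs, and then take the disjunction of the results.
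\end{proof}

\subsection{Hash families}
A family of maps defined on an $N$-element set is \emph{$m$-perfect} if every subset of size at most $m$ is mapped injectively by one of them. If a random map is injective on a given $m$-set with probability at least $\pi$, then, by the union bound, $O(\pi^{-1}m\log N)$ random maps suffice. Hence, there are $m$-perfect families of $O_m(\log N)$ maps into $[m]$, and of $O(m\log N)$ maps into $[m^2]$.

\section{Few nails removed}\label{removed}

Call a word on $X$ \emph{$a$-tolerant} if it hangs on $S$ exactly when $|X\setminus S|\le a$. Such a word is balanced whenever $|X|\ge a+2$. Let $B(Y)$ denote Taylor's $0$-tolerant word on $Y$, of load less than $2|Y|$.

\subsection{The upper bound}
The idea is best seen for $k=2$. Split $X$ into three nearly equal parts $X_1,X_2,X_3$, and let $W_i$ be a $1$-tolerant word on $X_i$. Consider
\[
[W_1,B(X_2\cup X_3)]\;[W_2,B(X_1\cup X_3)]\;[W_3,B(X_1\cup X_2)].
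\]
If one letter is removed, then exactly one factor survives, and if two are removed, then none does. The length thus obeys a recurrence of the form $f(n)\le6f(n/3)+O(n^2)$, whose solution is $O(n^2)$ because $6<3^2$.

To get polynomial dependence on $k$ we use more parts, together with the following consequence of the sorting networks of Ajtai, Koml\'os, and Szemer\'edi \cite{AKS}. For all $1\le j\le m$, the condition that at least $j$ of $m$ inputs are true is expressed by a formula of depth $O(\log m)$ in binary conjunctions and disjunctions.

\begin{theorem}\label{upperk}
There is an absolute constant $C$ such that $H(n,k)\le k^Cn^2$ for all $2\le k\le n$.
\end{theorem}

\begin{proof}
Fix $k$, and put $M=k^{C_1}$ and $A=k^C$, where $C_1$ is a large absolute integer and $C\ge2C_1$ is large in terms of $C_1$. We prove by induction on $n\ge k$ that for every $0\le a<k$ there is an $a$-tolerant word on $n$ letters of load at most $An$. For $n<M(k+1)$ this follows from Theorem~\ref{wast}.

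Otherwise, partition $X$ into parts $X_1,\dots,X_M$ of sizes between $k+1$ and $2n/M$. For $s<k$, let $W_{i,s}$ be an $s$-tolerant word on $X_i$ of load at most $2An/M$. For nonempty $I\subseteq[M]$, put $X_I=\bigcup_{i\in I}X_i$ and $U_{I,0}=B(X_I)$. For $1\le s<k$ put
\[
U_{I,s}=\prod_{i\in I}\,[W_{i,s},B(X_{I\setminus\{i\}})],
\]
except that $U_{\{i\},s}=W_{i,s}$. All these words are balanced and have load at most $4An/M+4Mn\le8An/M$.

Let $D=X\setminus S$ be the set of removed letters. We claim that $U_{I,s}$ hangs on $S$ exactly when $D\cap X_I$ lies within one part and has size at most $s$. This is clear if $s=0$ or $|I|=1$. In the other cases, if $D$ meets two parts indexed by $I$, then all factors fall. If it meets only $X_i$, then only the $i$-th factor can hang, and it does so exactly when $W_{i,s}$ does. The case $D\cap X_I=\emptyset$ follows by monotonicity. Consequently,
\begin{equation}\label{count}
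|\{0\le s<k: U_{I,s}\text{ falls on }S\}|\ge\min\{|D\cap X_I|,k\},
\end{equation}
with equality if $D\cap X_I$ lies within one part.

Let $\Phi$ be a $k$-perfect family of $O(k\log M)$ maps $[M]\to[k^2]$. For $\varphi\in\Phi$, consider the words $U_{I,s}$, where $I$ is a nonempty fiber of $\varphi$ and $0\le s<k$. There are at least $k$ and at most $k^3$ of them. By \cite{AKS} and Lemma~\ref{gates}, there is a balanced word $V_\varphi$ which hangs exactly when at most $a$ of them fall. Each level of the formula multiplies the load by at most $20$, so $\lambda(V_\varphi)\le k^{O(1)}An/M$. Let $V$ be the disjunction of all the words $V_\varphi$.

If $|D|>a$, then every $V_\varphi$ falls by \eqref{count}. If $|D|\le a$, then some $\varphi$ is injective on the indices of the parts meeting $D$. For this $\varphi$ exactly $|D|$ of the words fall, so $V_\varphi$ hangs. Thus $V$ is $a$-tolerant. Finally,
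\[
\lambda(V)\le k^{C_0}\frac{\log M}{M}\,An,
\]
where $C_0$ is absolute and does not depend on $C_1$. For $C_1$ large enough this is at most $An$, for all $k\ge2$.
\end{proof}

\subsection{The lower bound}
The lower bound follows by averaging from the case $k=1$, which is due to Gartside and Greenwood \cite{GG}. For completeness, we include a short proof of the form of their bound that we use.

\begin{lemma}\label{kraft}
Let $w$ be a $0$-tolerant word on $X$ in which $x^{\pm1}$ occurs $k_x$ times. Then $\sum_{x\in X}1/k_x\le1$. In particular, $w$ has length at least $|X|^2$.
\end{lemma}

\begin{proof}
We use induction on the length, and may assume that $w$ is cyclically reduced and has length at least two. Put $K(S)=\sum_{x\in S}1/k_x$. Call a set \emph{critical} if it is a minimal set on which some nonempty proper subword of $w$ hangs. Let $S_0$ be a critical set with the largest value of $K$, and let $u$ be the corresponding subword. The reduced form $z$ of $u_{S_0}$ is $0$-tolerant on $S_0$ and shorter than $w$.

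For every $S$, the letters of $w$ belonging to $S$ trace a walk in the Cayley tree of $F(S)$. For $S=S_0$, this walk crosses all edges of a path labeled by $z$. Let $e$ be an edge of this path which is crossed the least number of times, say $m$. Then each letter of $S_0$ occurs in $w$ at least $m$ times as often as in $z$. By induction, $K(S_0)\le1/m$.

The $m$ crossings of $e$ traverse different edges of the Cayley tree of $F(X)$, all with the same label. Fix one of these edges. Its initial vertex is joined to the initial vertex of each of the others by a nonempty subword of $w$, which is proper since $w$ is cyclically reduced. For each of these $m-1$ subwords choose a critical set on which it hangs, and let $S$ be the union of these sets and $S_0$. In the Cayley tree of $F(S)$, the image of the fixed edge is crossed exactly once. So the walk is not closed, $w$ hangs on $S$, and $S=X$. Therefore $K(X)\le mK(S_0)\le1$. The bound on the length follows by the Cauchy--Schwarz inequality.
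\end{proof}

\begin{proposition}\label{nr}
For all $1\le r\le n$, we have $T(n,r)\ge nr$.
\end{proposition}

\begin{proof}
A threshold-$r$ word is $0$-tolerant on each $r$-set, so it contains at least $r^2$ occurrences of letters from that set. A random $r$-set accounts, on average, for an $r/n$ fraction of the length.
\end{proof}

\begin{corollary}
For every fixed $k\ge1$, we have $H(n,k)=\Theta(n^2)$. \qed
\end{corollary}

\section{Few nails left}\label{left}

\subsection{Unavoidable triples and quadruples}
We show that a short word must contain three or four letters arranged so regularly that deleting one of them loses no information.

Let $Y$ be a set of letters, each occurring in a word $w$ exactly $q\ge1$ times, and let $y(1)<\dots<y(q)$ be the positions of $y\in Y$. An index $j\in[q-1]$ is a \emph{cut} of $Y$ if $y(j)<y'(j+1)$ for all $y,y'\in Y$. A cut of $Y$ is also a cut of every subset of $Y$. The cuts divide $[q]$ into intervals, called the \emph{blocks} of $Y$. By the occurrences \emph{in} a block we mean those whose indices belong to it. Note that all occurrences in an earlier block precede all occurrences in a later one.

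A \emph{split} of $Y$ is a pair $(Y_0,Y_1)$ of disjoint nonempty subsets such that, in each block of $Y$, either all occurrences of letters of $Y_0$ precede all those of $Y_1$, or the other way round. The list of these choices is the \emph{type} of the split. For given blocks there are at most $2^q$ types.

These are the block patterns which Dudek, Grytczuk, and Ruci\'nski \cite{DGR} identified in their Erd\H{o}s--Szekeres theorem for ordered uniform matchings. The next lemma, and the tree of splits built from it, adapt an argument for permutations from \cite{GMT}. The new difficulty is that the blocks change as we pass to subsets. Put $\Gamma=16^q$.

\begin{lemma}\label{split}
If $|Y|\ge2$, then $Y$ has a split with both parts of size at least $|Y|/\Gamma$, or a subset of size at least $|Y|/\Gamma$ with more cuts than $Y$.
\end{lemma}

\begin{proof}
Partition $Y$ into sets $Y_0,Y_1$ of size at least $|Y|/3$. We shrink them while treating the blocks of $Y$ one by one. For a block $\{s,\dots,t\}$, let $m_i$ be a median of the positions $y(s)$, $y\in Y_i$, chosen among these positions. By symmetry, assume $m_0<m_1$. Keep in $Y_0$ the letters with $y(s)\le m_0$, and in $Y_1$ those with $y(s)\ge m_1$. Each set retains at least half of its letters.

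If at least half of the letters now in $Y_0$ satisfy $y(t)\le m_0$, then keep only these. The block now meets the condition for a split, and we go on to the next one. Otherwise, for some $s\le j<t$, at least $|Y_0|/(2q)$ letters of $Y_0$ satisfy $y(j)\le m_0<y(j+1)$. They form a set with the new cut $j$, and we stop. In either outcome, the final sets have size at least $|Y|/(3q4^q)\ge|Y|/\Gamma$.
\end{proof}

\begin{lemma}\label{tree}
Let $h\ge1$ and $|Y|\ge\Gamma^{qh}$. Then there are nonempty sets $Y_v\subseteq Y$, indexed by the binary strings $v$ of length at most $h$ and all having the same blocks, such that $(Y_{v0},Y_{v1})$ is a split of $Y_v$ whenever $|v|<h$.
\end{lemma}

\begin{proof}
Start with $Y$. As long as the current set has a subset with more cuts and with at least a $\Gamma^{-h}$ fraction of its letters, pass to that subset. This happens at most $q-1$ times. We reach a set $Y_\emptyset$ of size at least $\Gamma^h$, all of whose subsets of size at least $|Y_\emptyset|/\Gamma^h$ have the same cuts. Now apply Lemma~\ref{split} level by level, maintaining $|Y_v|\ge|Y_\emptyset|/\Gamma^{|v|}$. Its second alternative never occurs.
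\end{proof}

We say that letters $a,b,c$ come \emph{in the order $abc$} in a block if, in that block, all occurrences of $a$ precede those of $b$, which precede those of $c$. We use the same phrase for four letters.

\begin{proposition}\label{unavoidable}
\begin{enumerate}
\item[(a)] If $|Y|\ge\Gamma^{q(2^q+1)}$, then some $Y'\subseteq Y$ contains distinct letters $a,b,c$ which come in the order $abc$ or $cba$ in each block of $Y'$.
\item[(b)] If $|Y|\ge\Gamma^{q(q+2)}$, then some $Y'\subseteq Y$ contains distinct letters $a,b,c,d$ which come in the order $abcd$, $badc$, $cdab$, or $dcba$ in each block of $Y'$.
\end{enumerate}
\end{proposition}

\begin{proof}
We apply Lemma~\ref{tree} and take $Y'=Y_\emptyset$.

For (a), let $h=2^q+1$. Among the strings $\emptyset,1,11,\dots$ of length less than $h$, there are two, $u$ and a longer one $v$, whose splits have the same type. Pick $a\in Y_{u0}$, $b\in Y_{v0}$, and $c\in Y_{v1}$. In each block, $a$ comes before both $b$ and $c$ or after both, and the former happens exactly when $b$ comes before $c$.

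For (b), let $h=q+2$. There are two strings $u\ne v$ of length $q+1$ whose splits have the same type. Pick $a\in Y_{u0}$, $b\in Y_{u1}$, $c\in Y_{v0}$, and $d\in Y_{v1}$. In each block, $a$ comes before $b$ exactly when $c$ comes before $d$. Moreover, the split at the longest common prefix of $u$ and $v$ separates $\{a,b\}$ from $\{c,d\}$.
\end{proof}

We also need a simple algebraic fact. Call a family of elements \emph{free} if it freely generates a subgroup.

\begin{lemma}\label{free}
Let $e$ range over the nonzero integers. The elements $a^eb^e$ form a free family in $F(a,b)$. The elements $a^eb^ec^e$ and $b^ea^ec^e$ together form a free family in $F(a,b,c)$.
\end{lemma}

\begin{proof}
Each listed element consists of two or three \emph{syllables}, that is, powers of single letters. Take a nonempty reduced product of members of one family and their inverses, and inspect the junctions.

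Between $g$ and $h$, or between $g^{-1}$ and $h^{-1}$, powers of different letters meet. Between $g^{-1}$ and $h\ne g$, the two first syllables meet. They are powers of different letters, or they merge into a nonzero power. Between $g$ and $h^{-1}$, where $h\ne g$, the two last syllables merge into a nonzero power, unless $\{g,h\}=\{a^eb^ec^e,\,b^ea^ec^e\}$. In that case they cancel, and the middle syllables, which are powers of different letters, become adjacent. No further cancellation is possible, so the product is nontrivial.
\end{proof}

\begin{theorem}\label{lower}
For all sufficiently large $n$,
\[
T(n,3)\ge\tfrac14\,n\log\log n\qquad\text{and}\qquad T(n,r)\ge\tfrac16\,n(\log n)^{1/3}\quad\text{for all }4\le r\le n.
\]
\end{theorem}

\begin{proof}
Suppose that a threshold-$r$ word $w$ of length $nK/2$ violates the bound. So $K<\frac12\log\log n$ if $r=3$, and $K<\frac13(\log n)^{1/3}$ if $r\ge4$. By Proposition~\ref{nr}, $r\le K/2$. Every letter occurs in $w$, and at least $n/2$ letters occur at most $K$ times. Call them \emph{light}. Fix a set $Z$ of $r-4$ light letters, with $Z=\emptyset$ if $r=3$.

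To get the \emph{profile} of a light letter $y\notin Z$, keep in $w$ only the letters of $Z\cup\{y\}$, without canceling anything. Then replace each occurrence of a letter of $Z$ by a star, and each occurrence of $y$ by its sign. There are at most $3^{K^2+1}=n^{o(1)}$ profiles, so some set $Y$ of $n^{1-o(1)}$ letters shares one. These letters occur the same number $q\le K$ of times. For each $j$, their $j$-th occurrences have the same sign and lie in the same gap between the occurrences of letters of $Z$. If the gaps for $j$ and $j+1$ differ, then $j$ is a cut. Hence, every block of every subset of $Y$ lies within one gap.

Let $r\ge4$. Since $\Gamma^{q(q+2)}\le2^{12K^3}\le n^{4/9}$, Proposition~\ref{unavoidable}(b) yields letters $a,b,c,d$. Put $S=Z\cup\{a,b,c,d\}$. Then $w_S$ is a product of letters of $Z$, their inverses, and one factor for each block. If $e$ is the sum of the signs in a block, then its factor is one of
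\[
P_e=a^eb^ec^ed^e,\quad Q_e=b^ea^ed^ec^e,\quad Q_{-e}^{-1}=c^ed^ea^eb^e,\quad P_{-e}^{-1}=d^ec^eb^ea^e.
\]
Thus $w_S$ lies in the subgroup $G$ generated by $Z$ and all $P_e,Q_e$ with $e\ne0$. By Lemma~\ref{free}, deleting $d$ sends these generators to distinct members of a free family. So the deletion of $d$ is injective on $G$. As $w$ falls on $S\setminus\{d\}$, it falls on $S$ as well, contrary to $|S|=r$.

For $r=3$ we have $\Gamma^{q(2^q+1)}=n^{o(1)}$, so Proposition~\ref{unavoidable}(a) yields letters $a,b,c$. The element $w_{\{a,b,c\}}$ lies in the subgroup generated by all $a^eb^ec^e$. By Lemma~\ref{free}, the deletion of $c$ is injective on this subgroup, and we reach the same contradiction.
\end{proof}

\subsection{Three and four nails}
We now match both bounds. In each construction we produce a few words of bounded load which fall on all $(r-1)$-sets, such that on every $r$-set at least one of them hangs. Their disjunction is a threshold-$r$ word. We may enlarge the alphabet, since surplus letters can be deleted afterwards.

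Let $X=\{0,1\}^L$, and call the binary strings of length less than $L$ \emph{nodes}. A node $v$ is a \emph{branching node} of $S\subseteq X$ if both $v0$ and $v1$ are prefixes of members of $S$. A nonempty set $S$ has exactly $|S|-1$ branching nodes.

\begin{lemma}\label{colors}
For every coloring of the nodes with $m$ colors and every $1\le j\le m$, there is a word of load $O_m(1)$ which hangs on $S$ if and only if the branching nodes of $S$ have at least $j$ different colors. In particular, it falls on all sets of size at most $j$.
\end{lemma}

\begin{proof}
For every set of colors, take the lexicographic order of $X$ in which $1$ precedes $0$ at the nodes of these colors, and $0$ precedes $1$ elsewhere. If the branching nodes of $S$ have $i$ colors, then these $2^m$ orders induce exactly $2^i$ orders on $S$. Apply Corollary~\ref{orders} with $t=2^j$.
\end{proof}

The colorings in the next proof go back to Hajnal and Spencer \cite{Spe}.

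\begin{theorem}\label{three}
$T(n,3)=\Theta(n\log\log n)$.
\end{theorem}

\begin{proof}
The lower bound is in Theorem~\ref{lower}. Let $L=\lceil\log n\rceil$. For each $i\le\lceil\log L\rceil$, color every node by the $i$-th binary digit of its length, and take the word from Lemma~\ref{colors} with $j=2$. The two branching nodes of a triple have different lengths, so one of these words hangs on it. Their disjunction has load $O(\log L)$.
\end{proof}

For quadruples we use three families of words. Families (B) and (C) below are modeled on the permutations from \cite{GMT}. Family (A) has no counterpart there, and it allows us to reuse the same orders in all rows of an array.

\begin{theorem}\label{four}
$T(n,4)=\Theta(n(\log n)^{1/3})$.
\end{theorem}

\begin{proof}
Again, only the upper bound is left. Let $\ell=\lceil(\log n)^{1/3}\rceil\ge2$, and let $X$ consist of all $\ell\times\ell$ arrays of \emph{digits} from $[2^\ell]$. Then $|X|=2^{\ell^3}\ge n$. Reading an array row by row, we also view it as a string of $\ell^2$ digits.

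\textbf{Family (A).} For $j\in[\ell-1]$, group the letters according to their first $j$ rows. Take a threshold-$2$ word of load $2$ on each group, and substitute these words into a threshold-$2$ word of load $2$ on the set of groups. The result hangs on $S$ exactly when two different groups each contain at least two letters of $S$.

\textbf{Family (B).} Take a $6$-perfect family of $O(\ell)$ maps $\varphi:[\ell^2]\times[2^\ell]\to[6]$. For such a map $\varphi$ and a permutation $\pi$ of $[6]$, order $X$ lexicographically, comparing the digits $\alpha$ in position $s$ according to $\pi(\varphi(s,\alpha))$ and breaking ties by $\alpha$. For each $\varphi$, apply Corollary~\ref{orders} with $t=7$ to these $6!$ orders.

\textbf{Family (C).} For $i\in[\ell]$, consider two ways of reading an array row by row: the usual one, and the one in which the $i$-th entry is moved to the front of each row. Compare the digits in column $i$ increasingly or decreasingly and, independently, all other digits increasingly or decreasingly. Apply Corollary~\ref{orders} with $t=7$ to the resulting eight lexicographic orders.

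We have $O(\ell)$ words of bounded load. All of them fall on every triple, since a triple has only six orders. It remains to show that one of them hangs on any given quadruple $S$.

For a prefix $v$, let $D_v$ be the set of digits which follow $v$ in members of $S$. Call $v$ \emph{branching} if $|D_v|\ge2$. Summing over the branching prefixes, we have $\sum_v(|D_v|-1)=3$, and so $\sum_v|D_v|\le6$. Choose $\varphi$ injective on the pairs $(|v|+1,\alpha)$ with $v$ branching and $\alpha\in D_v$. As $\pi$ varies, these pairs are ordered in all possible ways. If the branching prefixes have distinct lengths, then we get $\prod_v|D_v|!\ge8$ orders of $S$, and a word from (B) hangs.

Otherwise, $S=\{a,b,c,d\}$, where $a,b$ extend a branching prefix $v$ and $c,d$ extend another branching prefix $v'$ of the same length. The third branching prefix is the longest common prefix of $v$ and $v'$, and it is shorter. If $D_v\ne D_{v'}$, then these two pairs of digits can be ordered independently. We get eight orders of $S$, and again a word from (B) hangs.

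So let $D_v=D_{v'}$, and let the position following $v$ lie in row $j$ and column $i$. We may assume that in this position $a$ agrees with $c$, and $b$ agrees with $d$. If $v$ and $v'$ differ within the first $j-1$ rows, then the word from (A) with index $j-1$ hangs. If not, then they first differ in row $j$, in a column to the left of column $i$. Consider the orders from (C) with index $i$. The usual reading induces $abcd$, $badc$, $cdab$, and $dcba$. The other reading first separates $\{a,c\}$ from $\{b,d\}$, and then compares $a$ with $c$ in the same way as $b$ with $d$. It induces $acbd$, $cadb$, $bdac$, and $dbca$. These are eight different orders, so a word from (C) hangs.
\end{proof}

\subsection{Any fixed number of nails}
Fix $r\ge3$ and return to $X=\{0,1\}^L$. By Lemma~\ref{colors}, it would suffice to have few colorings such that the branching nodes of every $r$-set get distinct colors in one of them. This takes $\Omega(L)$ colorings. We save by cutting the tree at a few levels, so that fewer pairs of nodes have to be distinguished.

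Let $0\in Q\subseteq\{0,\dots,L-1\}$. The \emph{root} of a node is its longest prefix whose length is in $Q$. Let $\chi$ be a coloring of the nodes with $r-1$ colors. We say that $(Q,\chi)$ \emph{resolves} $S$ if distinct branching nodes of $S$ with the same root have different colors.

\begin{lemma}\label{resolve}
If $|Q|\le r$, then there is a word of load $O_r(1)$ which falls on all $(r-1)$-sets and hangs on every $r$-set resolved by $(Q,\chi)$.
\end{lemma}

\begin{proof}
For each string $v$ with $|v|\in Q\cup\{L\}$ and each $t\in[r]$, we construct a word $V_{v,t}$ on the letters with prefix $v$. It will hang on a set $S$ only if at least $t$ letters of $S$ have prefix $v$, and the converse will hold whenever $S$ is resolved. The required word is then $V_{\emptyset,r}$.

We use downward induction on $|v|$. Let $V_{v,1}$ be the product of all letters with prefix $v$. For $|v|=L$ and $t\ge2$, let $V_{v,t}$ be empty. Now let $|v|<L$ and $t\ge2$. The \emph{children} of $v$ are its extensions to the next length in $Q\cup\{L\}$. Regard them as letters, and let $R_1$ be their product. For $2\le m\le r$, let $R_m$ be the word from Lemma~\ref{colors} with $j=m-1$, applied to the binary tree between $v$ and its children, colored by $\chi$. For $s\in[r]$, obtain $R_{m,s}$ from $R_m$ by substituting $V_{v',s}$ for each child $v'$.

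Let $N_s$ be the number of children which are prefixes of at least $s$ letters of $S$. If $R_{m,s}$ hangs on $S$, then $N_s\ge m$. The converse holds for resolved $S$. Indeed, the branching nodes of these $N_s$ children are branching nodes of $S$ with root $v$, so they have different colors. Note also that $R_{m,s}$ is balanced unless $m=s=1$.

By Lemma~\ref{gates}, there is a word $V_{v,t}$ which hangs exactly when, for some partition $t=m_1+\dots+m_h$ with $m_1\ge\dots\ge m_h\ge1$, all the words $R_{m_s,s}$ with $(m_s,s)\ne(1,1)$ hang. The number of letters of $S$ with prefix $v$ equals $\sum_sN_s$, where $N_1\ge N_2\ge\cdots$. This sum is at least $t$ if and only if some such partition satisfies $m_s\le N_s$ for all $s$. The omitted condition $N_1\ge1$ follows from the others, because $t\ge2$. So $V_{v,t}$ has the required properties. The load grows by a factor $O_r(1)$ for each element of $Q$.
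\end{proof}

\begin{theorem}\label{fixedr}
For every fixed $r\ge3$, we have $T(n,r)=O\bigl(n(\log n)^{1-2^{-r}}\bigr)$.
\end{theorem}

\begin{proof}
Put $L=\lceil\log n\rceil$ and $D=L^{2^{-r}}$. For $i=0,\dots,r-2$, put $\ell_i=\lceil L/D^{2^i}\rceil$. Let $q_i(v)$ be the largest multiple of $\ell_i$ not exceeding $|v|$. The \emph{$i$-label} of a node $v$ consists of its length and of its bits after the first $q_i(v)$. There are at most $L2^{\ell_i}$ such labels. An $(r-1)$-perfect family of maps from the labels to $[r-1]$ gives a set $\mathcal C_i$ of $O(\ell_i+\log L)$ colorings of the nodes.

Let $\mathcal Q_0=\{\{0\}\}$. Let $\mathcal Q_{i+1}$ consist of the sets $Q\cup\{q\}$, where $Q\in\mathcal Q_i$ and $q<L$ is a positive multiple of $\ell_i$. Then $|\mathcal Q_i|\le D^{2^i-1}$. Hence, the total number of pairs in the sets $\mathcal Q_i\times\mathcal C_i$, $0\le i\le r-2$, is
\[
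O\bigl(L/D+D^{2^{r-2}}\log L\bigr)=O\bigl(L^{1-2^{-r}}\bigr).
\]
By Lemmas~\ref{gates} and~\ref{resolve}, it suffices to show that every $r$-set $S$ is resolved by one of these pairs.

Start with $Q=\{0\}$ and $i=0$. If the branching nodes of $S$ with a common root always have different $i$-labels, then $(Q,\chi)$ resolves $S$ for some $\chi\in\mathcal C_i$. Otherwise, two branching nodes $v\ne v'$ have the same root and the same $i$-label. They must differ within their first $q=q_i(v)$ bits, so $q>0$. Replace $Q$ by $Q\cup\{q\}\in\mathcal Q_{i+1}$ and increase $i$ by one. Now $v$ and $v'$ have different roots, and nodes which had different roots still do. So the number of different roots among the $r-1$ branching nodes has increased. This can happen at most $r-2$ times, which completes the proof.
\end{proof}

\section{Final remarks}
Two parts of the range remain unsettled. For fixed $r\ge5$, Theorems~\ref{lower} and~\ref{fixedr} place $T(n,r)/n$ between two positive powers of $\log n$, both with exponent less than one. Our lower bound uses just four letters and treats the others as constants, so it is unlikely to be sharp for large $r$.

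\begin{problem}
Determine the order of $T(n,r)$ for fixed $r\ge5$. Is it true that for every $\varepsilon>0$ there is an $r$ with $T(n,r)=\Omega(n(\log n)^{1-\varepsilon})$?
\end{problem}

When $k$ grows with $n$, our lower bound never exceeds $n^2$, and we do not know whether the factor $k^{O(1)}$ in Theorem~\ref{upperk} is needed. We believe that it is.

\begin{conjecture}
There is a constant $c>0$ such that $H(n,k)=\Omega(k^cn^2)$ for all $k\le n/2$.
\end{conjecture}

\noindent Even a proof that $H(n,\lfloor n/2\rfloor)/n^2\to\infty$ would be of interest.

\end{document}
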